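\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\def\F{\mathbb{F}}
\def\Cv{\mathbb{C}_v}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\n{\mathfrak{n}}
\def\fl{\mathfrak{l}}
\def\fw{\mathfrak{w}}
\def\cT{\mathcal{T}}
\def\cF{\mathcal{F}}
\def\cE{\mathcal{E}}
\def\cX{\mathcal{X}}
\def\hh{\hat{h}}
\def\GL{\mathrm{GL}}
\def\PGL{\mathrm{PGL}}
\def\bn{\bigskip\noindent}
\def\sn{\smallskip\noindent}

\begin{document}

\begin{center}
{\LARGE On torsion points of Drinfeld modular curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the analogue of the Coleman--Kaskel--Ribet conjecture for the
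Drinfeld modular curves $X_0(\n)$ over $\F_q(T)$, for every $q$ and all but
finitely many levels $\n$: the cusps are the only points of the curve which
are torsion in its Jacobian. The proof rests on a lower bound for the
N\'eron--Tate height, valid for every non-cuspidal point in large prime level.
This bound also determines all torsion packets in such levels.
\end{abstract}

\section{Introduction}

Fix a power $q$ of a prime number $p$, and put $A=\F_q[T]$ and $F=\F_q(T)$.
Let $\bar F$ be an algebraic closure of $F$ and $F_\infty$ the completion of
$F$ at $\infty=1/T$. Non-zero ideals of $A$ are identified with their monic
generators. For such an ideal $\n$, the Drinfeld modular curve $X_0(\n)$ is the
smooth compactification of the coarse moduli space of isogenies
$\varphi\to\varphi'$ of Drinfeld $A$-modules of rank two with kernel isomorphic
to $A/\n$. It has an $F$-rational cusp $c_\infty$, and $x\mapsto x-c_\infty$
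maps it to its Jacobian $J_0(\n)$. We call $x\in X_0(\n)(\bar F)$ a
{\it torsion point} if its image has finite order. All cusps are torsion
points \cite{Gekeler00}. Our main result is the converse:

\begin{theorem}\label{thm:torsion}
For all but finitely many $\n$, every torsion point of $X_0(\n)(\bar F)$ is a
cusp.
\end{theorem}

Here $p$ may be $2$, the order of the point may be divisible by $p$, and its
field of definition may be inseparable over $F$.

For the classical curves $X_0(N)$ of prime level, the torsion points were
described conjecturally by Coleman, Kaskel and Ribet \cite{CKR}, and the
conjecture was proved by Baker \cite{Baker} and Tamagawa \cite{Tamagawa}. For a
Drinfeld modular curve of genus $\geq2$, they are finite in number by the
Manin--Mumford theorem in characteristic $p$ (\cite{PR}, \cite{Scanlon}), and
P\'al \cite{Pal} showed that the $F$-rational torsion subgroup of $J_0(\p)$ is
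cuspidal for prime $\p$. To our knowledge, the problem of determining the
torsion points over $\bar F$ has been open even in prime level. The classical
proofs use the Galois action on torsion points. In characteristic $p$, this
action does not see the inseparable extensions generated by points of $p$-power
order.

We use heights instead. Let $h$ be the absolute logarithmic height on $\bar F$
and $\hh$ the N\'eron--Tate height on $J_0(\p)(\bar F)$, both normalized as in
\S2.1. For a non-cuspidal point $x=(\varphi\to\varphi')$, put
$H(x):=h(j(\varphi))+h(j(\varphi'))$.

\begin{theorem}\label{thm:height}
There are constants $c=c(q)>0$ and $d_0=d_0(q)$ such that
$$
   \hh(x-c_\infty)\ \geq\ c\,\bigl(\deg\p+H(x)\bigr)
$$
for every prime $\p$ of degree $\geq d_0$ and every non-cuspidal point
$x\in X_0(\p)(\bar F)$.
\end{theorem}

Small points on the classical $X_0(N)$ were studied by Michel--Ullmo \cite{MU},
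and the N\'eron--Tate height was compared with the height of $j$ by Parent
\cite{Parent}. What matters for us is that Theorem \ref{thm:height} has no
exceptional points other than the cusps.

\begin{remark}
Some levels must be excluded in Theorem \ref{thm:torsion}, even in genus
$\geq2$. If $\deg\p=3$, the Atkin--Lehner involution of $X_0(\p)$ is
hyperelliptic \cite{Schweizer}, and its fixed points are non-cuspidal torsion
points. We do not determine the finite list of exceptional levels. The term
$\deg\p$ in Theorem \ref{thm:height} has the right order of magnitude, by Lemma
\ref{lem:elliptic}.
\end{remark}

Section 2 collects the facts we need on heights and on $X_0(\p)$. Theorem
\ref{thm:height} is proved in Section 3, and its consequences for general
torsion packets are drawn in Section 4. In Section 5 we deduce Theorem
\ref{thm:torsion}, using the Frobenius at $\infty$ to deal with high powers of
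small primes.

\section{Local heights}

In Sections 2--4, $\p$ is a prime whose degree $d$ is sufficiently large in
terms of $q$. We put $P=q^d$ and $X=X_0(\p)$. The letter $C$ and the symbol $O$
refer to constants which depend only on $q$. Logarithms are to the base $q$,
and $\log^+=\max\{0,\log\}$.

\bn
{\it 2.1. N\'eron functions.}
We normalize the absolute values of $F$ by $|T|_\infty=q$ and
$|\fl|_\fl=q^{-\deg\fl}$ for primes $\fl$. Let $L/F$ be a finite extension,
possibly inseparable, over which all points under consideration are defined.
For a place $v$ of $L$, let $|\cdot|_v$ extend the absolute value of $F$ below
it, and let $\Cv$ be a completed algebraic closure of $L_v$. Put
$n_v=[L_v:F_v]/[L:F]$, so that $h(a)=\sum_vn_v\log^+|a|_v$.

Let $D$ be a divisor of degree zero on $X$. Its N\'eron function $u_{D,v}$ is
harmonic on the Berkovich curve $X^{\rm an}_{\Cv}$ away from the support of
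$D$, and $u_{D,v}+\log|f|_v$ is harmonic wherever $f$ is a local equation of
$D$. It is unique up to a constant. The N\'eron--Tate pairing is given by
\begin{equation}\label{eq:neron}
   \langle D,z-z'\rangle\ =\ -\sum_vn_v\bigl(u_{D,v}(z)-u_{D,v}(z')\bigr)
\end{equation}
for $z,z'$ outside the support of $D$ (see \cite{Gross}, \cite{CR},
\cite{Thuillier}). It is positive semidefinite, it vanishes on torsion classes,
and $\hh(D)=\langle D,D\rangle$. Recall that the outgoing slopes of a harmonic
function at any point add up to zero, and that a harmonic function on an open
disc is constant. For points $x,z$ we abbreviate
$\langle x-c_\infty,z-c_\infty\rangle$ to $\langle x,z\rangle$, and
$\langle x,x\rangle$ to $\hh(x)$.

\bn
{\it 2.2. The curve $X_0(\p)$.}
Write $\varphi_T(Y)=TY+gY^q+\Delta Y^{q^2}$ and $j(\varphi)=g^{q+1}/\Delta$.
On $X$ we have the functions $j=j(\varphi)$ and $j'=j(\varphi')$. The following
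facts are due to Drinfeld \cite{Drinfeld74} and Gekeler \cite{Gekeler86}.

\sn
(a) There are two cusps $c_\infty,c_0$, and $j$ has polar divisor
$c_\infty+Pc_0$. The Atkin--Lehner involution $w$ exchanges $j$ with $j'$ and
$c_\infty$ with $c_0$.

\sn
(b) The map $j$ is \'etale outside $j=0,\infty$. Its zeros have order $q+1$,
except at the {\it elliptic points}, where they are simple. The set $\cE$ of
elliptic points is $w$-stable. It has two elements if $d$ is even and is empty
if $d$ is odd.

\sn
(c) $X$ has a normal semistable model $\cX$ over $A$, smooth outside $\p$, on
which $j$ and $j'$ are finite maps to $\mathbb{P}^1_A$. The cusps give disjoint
sections of its smooth locus, and their complement is the coarse moduli scheme.
The fibre at $\p$ consists of two projective lines. On one of them the isogeny
is the Frobenius, $j$ is a coordinate and $j'=j^P$. The other is its image
under $w$. They cross at the $s\geq(P-1)/(q^2-1)$ supersingular points. The
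value $j=0$ is supersingular if and only if $d$ is odd. The local equation at a
crossing is $\xi_1\xi_2=\p^{q+1}$ if $j=0$, and $\xi_1\xi_2=\p$ otherwise.

\smallskip
For non-cuspidal $z$, put $\lambda_v(z)=\log^+|j(z)|_v+\log^+|j'(z)|_v$. Thus
$H(z)=\sum_vn_v\lambda_v(z)$.

\bn
{\it 2.3. Finite places.}
Let $v\nmid\infty$. The skeleton of $\cX$ at $v$ is a point if $v\nmid\p$. If
$v\mid\p$, it consists of two vertices joined by $s$ edges. These have length
$d$, except that for odd $d$ the edge at $j=0$, which we call the
{\it long edge}, has length $(q+1)d$. The complement of the skeleton is a
disjoint union of open unit discs. If $z\neq x$ lie in the same disc, with
coordinate $\xi$, put
$$
   i_v(z,x)\ :=\ -\log|\xi(z)-\xi(x)|_v,
$$
and otherwise put $i_v(z,x)=0$. By (a) and (c),
\begin{equation}\label{eq:cusps}
   \lambda_v(z)\ =\ (P+1)\bigl(i_v(z,c_0)+i_v(z,c_\infty)\bigr).
\end{equation}
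Suppose that $v\mid\p$ and that $z,x$ retract to the same open edge of length
$\ell$, at distances $a_1\leq a_2$ from one end. Then we put
$$
   b_v(z,x)\ :=\ a_1(\ell-a_2)/\ell.
$$
In all other cases, including $v\mid\infty$, we put $b_v(z,x)=0$. Note that
$b_v(x,x)\leq d/4$ unless $x$ retracts to the long edge.

\bn
{\it 2.4. Infinite places.}
Let $v\mid\infty$, $\Omega=\Cv\smallsetminus F_\infty$ and
$\Gamma=\Gamma_0(\p)/\F_q^\times$. The non-cuspidal points of $X(\Cv)$ form the
quotient $\Gamma\backslash\Omega$, and $j'(\tau)=j(\p\tau)$. Let $|\tau|_i$ be
the distance from $\tau$ to $F_\infty$. The Berkovich space of $\Omega$ has a
retraction $r$ onto the Bruhat--Tits tree $\cT$, whose edges have length $1$.
The complement of $\cT$ is the disjoint union of the discs
$\{\tau':|\tau'-\tau|<|\tau|_i\}$. The function
$$
   \delta(\tau,\tau')\ :=\ \log^+\bigl(|\tau|_i/|\tau-\tau'|\bigr)
$$
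is symmetric and $\GL_2(F_\infty)$-invariant. For points $z\neq x$ represented
by $\tau,\tau'$, put
$i_v(z,x):=\sum_{\gamma\in\Gamma}\delta(\tau,\gamma\tau')$. This is a finite
sum.

Every $\GL_2(A)$-orbit meets $\cF=\{\tau:|\tau|=|\tau|_i\geq1\}$. For
$\tau\in\cF$, the stabilizer of $r(\tau)$ in $\PGL_2(A)$ is $\PGL_2(\F_q)$ if
$|\tau|=1$. Otherwise it consists of the maps $\tau\mapsto a\tau+b$ with
$a\in\F_q^\times$, $b\in A$ and $|b|\leq|\tau|$ (\cite{Serre}, II.1.6). On
$\cF$, the forms $g$ and $\Delta$ are bounded, and
\begin{equation}\label{eq:growth}
   |\tau|\ \leq\ C\bigl(1+\log^+|j(\tau)|\bigr)
\end{equation}
(\cite{Gekeler97}, \S2).

Represent a point $z$ by $\alpha\tau$ with $\alpha\in\GL_2(A)$ and
$\tau\in\cF$. Put $\fw=1$ if $\alpha\in\Gamma_0(\p)$, and $\fw=\p$ otherwise.
The translations in $\alpha^{-1}\Gamma\alpha$ are those by $\fw A$. Applying
(\ref{eq:growth}) to $\p\tau$ in the first case and to $\tau$ in the second, we
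get
\begin{equation}\label{eq:depth}
   |\tau|/|\fw|\ \leq\ C\bigl(1+\lambda_v(z)/P\bigr).
\end{equation}
For a point or an edge $y$ of $\Gamma\backslash\cT$, let $m(y)$ be the order of
the stabilizer in $\Gamma$ of a lift of $y$. Then (\ref{eq:depth}) gives
\begin{equation}\label{eq:stab}
   m(r(z))\ \leq\ C\bigl(1+\lambda_v(z)/P\bigr).
\end{equation}

We regard $\Gamma\backslash\cT$ as an electrical network in which an edge $y$
has resistance $m(y)$. It is a finite graph with two half-lines attached, one
for each cusp. Give each vertex $y$ the mass $1/m(y)$. Apart from the simple
eigenvalues $\pm(q+1)$, the adjacency operator of $\cT$ has spectrum in
$[-2\sqrt q,2\sqrt q]$ on $L^2(\Gamma\backslash\cT)$. This is a consequence of
Drinfeld's proof of the Ramanujan conjecture (\cite{Drinfeld88}; see
\cite{Morgenstern}). Hence a bounded function $W$ of mean zero on the vertices
satisfies
\begin{equation}\label{eq:gap}
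   (\sqrt q-1)^2\sum_{\text{vertices }y}\frac{W(y)^2}{m(y)}
   \ \leq\ \sum_{\text{edges }y}\frac{dW(y)^2}{m(y)},
\end{equation}
where $dW(y)$ is the difference of the values at the ends of $y$.

Finally, the Serre derivative of $g$ is a constant multiple of a $(q-1)$-th
root of $\Delta$ (\cite{Gekeler88}, Thm.\ 9.1). Equivalently,
$(dj/d\tau)^{q^2-1}$ is a non-zero constant multiple of $j^{q^2-q}\Delta^2$.
Therefore
$$
   B(\tau)\ :=\ \log\frac{|dj/d\tau|\,|\tau|_i}{|j|^{q/(q+1)}}
   \ =\ \frac{2\log|\Delta(\tau)|}{q^2-1}+\log|\tau|_i+\text{constant}
$$
is defined on all of $\Omega$ and is $\GL_2(A)$-invariant. On $\cF$, the
quantity $|\Delta|\max\{1,|j|\}=\max\{|\Delta|,|g|^{q+1}\}$ is bounded. With
(\ref{eq:growth}), this yields
\begin{equation}\label{eq:petersson}
   B(\tau)\ \leq\ C-q^{-2}\log^+|j(\tau)|\qquad(\tau\in\Omega).
\end{equation}

\section{Proof of the height bound}

We first bound the effective resistance $R$ of the network
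$\Gamma\backslash\cT$ independently of the level.

\begin{lemma}\label{lem:resistance}
For any two points $y,y'$ of $\Gamma\backslash\cT$, we have
$R(y,y')\leq C(m(y)+m(y'))$.
\end{lemma}

\begin{proof}
Suppose first that $y,y'$ are vertices. Let $W$ be the potential of mean zero
of the unit current from $y$ to $y'$. It is constant far out on each half-line.
Both $W(y)-W(y')$ and the right side of (\ref{eq:gap}) are equal to
$R=R(y,y')$. Hence
$$
   R^2\ \leq\ 2W(y)^2+2W(y')^2\ \leq\ C(m(y)+m(y'))R.
$$
If $y$ is interior to an edge with end $y_1$, then $R(y,y_1)\leq m(y)$ and
$m(y_1)\leq(q+1)m(y)$. The general case follows by the triangle inequality.
\end{proof}

Put $G_v:=i_v+b_v$, which is non-negative. Put $\varepsilon_v=1$ if $v$ lies
over $\p$ or $\infty$, and $\varepsilon_v=0$ otherwise.

\begin{lemma}\label{lem:local}
Let $x$ be a non-cuspidal point, and let $u_v$ be the N\'eron function of
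$x-c_\infty$ with $u_v(c_0)=0$. For every non-cuspidal $z\neq x$ in $X(\Cv)$,
$$
   |u_v(z)-G_v(z,x)|\ \leq\
   C\bigl(\varepsilon_v+(\lambda_v(z)+\lambda_v(x))/P\bigr).
$$
\end{lemma}

\begin{proof}
Let $v$ be finite. The function $U=u_v-G_v(\cdot,x)+i_v(\cdot,c_\infty)$ is
harmonic, hence constant, on each disc of \S2.3. So $U$ is constant if
$v\nmid\p$. If $v\mid\p$, the definition of $b_v$ makes $U$ affine on each
edge, and the sums of its outgoing slopes at the two vertices are $\pm\theta$
with $0\leq\theta\leq1$. Since at least $s-1$ edges have length $d$, the
oscillation of $U$ is at most $d/(s-1)\leq1$. In both cases
$U(c_0)=-i_v(c_0,x)$, and the lemma follows from (\ref{eq:cusps}).

Let $v$ be infinite. The function $U=u_v-i_v(\cdot,x)$, pulled back to
$\Omega$, is harmonic on each disc of \S2.4. So it factors through $r$ and
defines a function on $\Gamma\backslash\cT$. By the harmonicity of $u_v$, the
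outgoing slopes of $U$ along $\cT$ add up to $-m(r(x))$ at a lift of $r(x)$,
and to zero elsewhere. At a lift of a point $y$, exactly $m(y)/m(y')$
directions lie over a given direction along an edge $y'$. Dividing by $m(y)$,
we see that $U$ is the potential of a unit current entering the network at
$r(x)$. As $u_v$ vanishes near $c_0$, the function $U$ vanishes far out on the
half-line of $c_0$, and the current leaves along that of $c_\infty$.

Given two points $y,y'$, let $W$ be the potential of the unit current from $y$
to $y'$. Green's identity gives $U(y)-U(y')=W(r(x))-W(c_\infty)$. By the
maximum principle for $W$,
\begin{equation}\label{eq:osc}
   |U(y)-U(y')|\ \leq\ R(y,y').
\end{equation}

Take $\alpha\in\GL_2(A)\smallsetminus\Gamma_0(\p)$, and let $y_k$ be the image
of $r(\alpha\tau)$ for $\tau\in\cF$ with $|\tau|=q^k$. For $k\geq d$, the
translations by elements of $\p A$ of degree $\leq k$ fix $r(\tau)$ and permute
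$q$ of its neighbours transitively. So $y_k$ has valence two, and
$y_d,y_{d+1},\dots$ is a half-line leading to $c_0$. If $r(x)$ lies on it, then
$U(r(x))=0$. If not, then $U(y_d)=0$. Since $m(y_d)\leq q(q-1)$, the required
bound for $U(r(z))$ follows from (\ref{eq:osc}), Lemma \ref{lem:resistance} and
(\ref{eq:stab}).
\end{proof}

Put $G=\sum_vn_vG_v$. Since $c_0-c_\infty$ is torsion, (\ref{eq:neron}) and
Lemma \ref{lem:local} give
\begin{equation}\label{eq:cross}
   \langle x,z\rangle\ =\ -G(z,x)+O\bigl(1+(H(x)+H(z))/P\bigr)
\end{equation}
for distinct non-cuspidal points $x,z$. For $z=x$ we use a tangent vector, as
in \cite{Gross} and \cite{GZ}. For a local parameter $t\in L(X)$ at $x$, put
$$
   \rho_v\ :=\ \lim_{z\to x}\bigl(i_v(z,x)+\log|t(z)|_v\bigr).
$$
By the product formula, $\rho(x):=\sum_vn_v\rho_v$ does not depend on $t$.
Choose $t$ with $t(c_0)=1$, and apply (\ref{eq:neron}) to the divisors
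$x-c_\infty-{\rm div}(t)$ and $x-c_0$. Letting $z\to x$ in Lemma
\ref{lem:local}, we obtain
\begin{equation}\label{eq:self}
   \hh(x)\ =\ -\rho(x)-\sum_{v\mid\p}n_vb_v(x,x)+O\bigl(1+H(x)/P\bigr).
\end{equation}

We evaluate this first at the elliptic points (cf.\ \cite{MU}, \S6, for the
classical case).

\begin{lemma}\label{lem:elliptic}
If $e\in\cE$, then $\hh(e)=(q+1)d/2+O(1)$.
\end{lemma}

\begin{proof}
Here $d$ is even, $H(e)=0$, and $b_v(e,e)=0$ by (c). Take $t=j$.

If $v\mid\infty$, represent $e$ by $\alpha\tau_0$ with $\alpha\in\GL_2(A)$ and
$\tau_0\in\F_{q^2}\smallsetminus\F_q$. For $z=\alpha\tau$ near $e$ we have
$i_v(z,e)=-(q+1)\log|\tau-\tau_0|$, while $j$ vanishes to order $q+1$ at
$\tau_0$. So $\rho_v=O(1)$. Moreover $j'(z)=j(\beta\tau)$ for a matrix $\beta$
over $A$ which fixes $\tau_0$ and whose determinant generates $\p$. Its
eigenvalues $\pi,\bar\pi$ generate the two primes of $\F_{q^2}[T]$ over $\p$,
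and so $(dj'/dj)(e)=(\bar\pi/\pi)^{q+1}$ for a suitable labelling.

Let $v\nmid\p\infty$. Reduction at $v$ preserves both the $\p$-torsion and the
automorphism group $\F_{q^2}^\times$ of the Drinfeld module with $j=0$. Hence
$e$ is the only zero of $j$ in its residue disc. Thus $j$ is a coordinate on
this disc, and $\rho_v=0$.

If $v\mid\p$, one of $j,j'$ is a coordinate on the disc of $e$, and both are
bounded by $1$ there. So $\rho_v=\min\{0,\log|(dj/dj')(e)|_v\}$. This is
$-(q+1)d$ for $v\mid\pi$ and $0$ for $v\mid\bar\pi$. Now apply
(\ref{eq:self}).
\end{proof}

For the other points, the main term comes from a pluricanonical form which is
integral at the finite places and small at $\infty$.

\begin{lemma}\label{lem:form}
If $x$ is neither a cusp nor an elliptic point, then
$$
   \rho(x)\ \leq\ -\frac d2-\frac{H(x)}{2q^2}+\sum_{e\in\cE}G(e,x)
   +C\bigl(1+H(x)/P\bigr).
$$
\end{lemma}

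\begin{proof}
Put $N=2(q+1)$ and consider the $N$-fold differential
$$
   \eta\ :=\ \frac{(dj\cdot dj')^{q+1}}{\p^{q+1}\,(jj')^q}.
$$
It is $w$-invariant. By (b), its divisor on $X$ is
$M(c_0+c_\infty)-2q\,\cE$ for some integer $M$. As $X$ has genus $s-1$,
comparing degrees gives $M/N\geq s-2\geq(P+1)/(2q^2)$. After enlarging $L$, we
may choose $t$ so that $(dt)^N=\eta$ at $x$.

Let $\omega$ be the dualizing sheaf of $\cX/A$. At the generic point of any
component of a closed fibre, $j$ and $j'$ are units. On the component where
$j'\equiv j^P\pmod\p$ we have $dj'\in\p\omega$, and on the other component over
$\p$ we have $dj\in\p\omega$. So $\eta$ has no vertical poles. Since $\cX$ is
normal, $\eta$ is a global section of the line bundle
$\omega^{\otimes N}(2q\,\cE-M(c_0+c_\infty))$.

Let $v$ be finite, and let $\xi$ be a coordinate on the disc of $x$. Then
$d\xi$ generates $\omega$ along $x$. This is clear if $x$ has smooth reduction.
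At a crossing, take $\xi=\xi_1/\xi_1(x)-1$ and use the generator
$d\xi_1/\xi_1$. Hence, by (\ref{eq:cusps}),
\begin{equation}\label{eq:rhofin}
   \rho_v\ =\ \frac1N\log\Bigl|\frac{\eta}{(d\xi)^N}(x)\Bigr|_v
   \ \leq\ \sum_{e\in\cE}i_v(e,x)-\frac{\lambda_v(x)}{2q^2}.
\end{equation}

Let $v$ be infinite, and let $\tau_1$ represent $x$. Since
$|\p\tau_1|_i=q^d|\tau_1|_i$, we have
$$
   \rho_v\ =\ \frac{B(\tau_1)+B(\p\tau_1)-d}{2}+S,\qquad
   S:=\sum_{1\neq\gamma\in\Gamma}\delta(\tau_1,\gamma\tau_1).
$$
To bound $S$, write $\tau_1=\alpha\tau$ as in \S2.4 and replace $\Gamma$ by
$\alpha^{-1}\Gamma\alpha$. Only elements fixing $r(\tau)$ contribute. Suppose
$|\tau|>1$. If $a\neq1$ then $|a\tau+b-\tau|\geq|\tau|_i$, so only translations
contribute, and
$$
   S\ =\ \sum_{0\neq b\in\fw A}\log^+(|\tau|/|b|)\ \leq\ C|\tau|/|\fw|.
$$
Suppose $|\tau|=1$. A contributing $\gamma\in\PGL_2(\F_q)$ fixes the residue
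class of $\tau$. This class is then some
$\tau_0\in\F_{q^2}\smallsetminus\F_q$, and $\alpha\tau_0$ represents an
elliptic point $e$. The multiplier of $\gamma$ at $\tau_0$ is a root of unity
other than $1$, so $|\gamma\tau-\tau|=|\tau-\tau_0|$. Thus
$S\leq q\,\delta(\tau,\tau_0)\leq i_v(e,x)$. In either case, (\ref{eq:depth})
and (\ref{eq:petersson}) give
\begin{equation}\label{eq:rhoinf}
   \rho_v\ \leq\ -\frac d2+\sum_{e\in\cE}i_v(e,x)-\frac{\lambda_v(x)}{2q^2}
   +C\bigl(1+\lambda_v(x)/P\bigr).
\end{equation}
The lemma is the weighted sum of (\ref{eq:rhofin}) and (\ref{eq:rhoinf}).
\end{proof}

On the long edge, $b_v(x,x)$ can be as large as $(q+1)d/4$, which exceeds the
term $d/2$ just gained. We control it with a Hecke correspondence. Fix a prime
$\q$ of $A$ of degree $2$, independently of $\p$. For $x=(f:\varphi\to\varphi')$,
the divisor $T_\q x$ is the sum of the $q^2+1$ points
$(\varphi/Q\to\varphi'/f(Q))$, where $Q$ runs over the submodules of
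$\varphi[\q]$ isomorphic to $A/\q$.

\begin{lemma}\label{lem:long}
Suppose that $v\mid\p$ and that $x$ retracts to an interior point of the long
edge. Then some point $z\neq x$ of $T_\q x$ has the same retraction. In
particular, $b_v(x,x)\leq G_v(z,x)$.
\end{lemma}

\begin{proof}
Here $d$ is odd. Write $\partial$ for the linear coefficient of an isogeny. The
expression $(\partial f)^{q^2-1}\Delta(\varphi')/\Delta(\varphi)$ depends only
on $x$, and defines a function on $X$ with no zeros or poles outside the cusps.
The logarithm of its absolute value is therefore affine on the long edge. When
$\varphi,\varphi'$ are given by models with good reduction, this logarithm is
$(q^2-1)\log|\partial f|_v$. It is negative at the vertex where $f$ reduces to
the Frobenius, and zero at the other vertex, where the reduction of $f$ is
separable. Hence $|\partial f|_v$ determines the position of a point on the
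edge.

Choose such models. The reduction $\bar\varphi$ has $j=0$, so its endomorphism
ring contains $\F_{q^2}[T]$, in which $\q=\pi\bar\pi$. Since $\varphi[\q]$ is
\'etale at $v$, the kernel of $\pi$ lifts to a submodule
$Q\subset\varphi[\q]$. Let $z=(f_1:\varphi/Q\to\varphi'/f(Q))$. Then
$\varphi/Q$ reduces to $\bar\varphi$, so $z$ retracts to the long edge. Taking
good models of the quotients, the two quotient maps have unit linear
coefficients, because these divide $\q$. Hence
$|\partial f_1|_v=|\partial f|_v$, and $z$ has the same retraction as $x$.

Suppose $z=x$. Then $j(x)$ and $j'(x)$ are roots of $\Phi_\q(Y,Y)$, where
$\Phi_\q$ is the modular polynomial of level $\q$. This is a non-zero
polynomial independent of $\p$. As $d$ is large, its non-zero roots are units
at $v$. But $j(x)$ and $j'(x)$ reduce to $0$, so both are $0$. Thus $f$ is an
endomorphism of degree $q^d$ of the module with $j=0$ in generic
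characteristic. The endomorphism ring of this module is $\F_{q^2}[T]$, and the
degrees of its non-zero elements are even powers of $q$. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:height}]
By Lemma \ref{lem:elliptic}, we may assume $x\notin\cE$. Write $H=H(x)$. Let
$Z$ be the divisor obtained from $T_\q x$ by removing all copies of $x$. By
Lemma \ref{lem:long} and the non-negativity of the $G_v$,
$$
   \sum_{v\mid\p}n_vb_v(x,x)\ \leq\ \frac d4+\sum_{z\in Z}G(z,x).
$$
Together with (\ref{eq:self}) and Lemma \ref{lem:form}, this gives
\begin{equation}\label{eq:main}
   \hh(x)+\sum_{e\in\cE}G(e,x)+\sum_{z\in Z}G(z,x)
   \ \geq\ \frac d4+\frac{H}{2q^2}-C(1+H/P).
\end{equation}

We bound the two sums by (\ref{eq:cross}). For $e\in\cE$, Lemma
\ref{lem:elliptic} and the Cauchy--Schwarz inequality give
$$
   G(e,x)\ \leq\ C\sqrt{d\,\hh(x)}+C(1+H/P).
$$
For $z\in Z$, the pairs $(j(x),j(z))$ and $(j'(x),j'(z))$ lie on the fixed
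curve $\Phi_\q=0$, so $H(z)\leq C(1+H)$. We have $T_\q=\pi_{2*}\pi_1^*$ for two
maps $\pi_1,\pi_2:X_0(\p\q)\to X$ of degree $q^2+1$. Therefore
$$
   |\langle D,T_\q D\rangle|\ =\ |\langle\pi_2^*D,\pi_1^*D\rangle|
   \ \leq\ (q^2+1)\hh(D)
$$
for every divisor $D$ of degree zero. As $T_\q c_\infty$ is supported on the
cusps, it follows that
$$
   \sum_{z\in Z}G(z,x)\ \leq\ 2(q^2+1)\hh(x)+C(1+H/P).
$$
For $d$ large, (\ref{eq:main}) now becomes
$$
   C\Bigl(\hh(x)+\sqrt{d\,\hh(x)}\Bigr)\ \geq\ \frac d8+\frac{H}{4q^2}.
$$
Since $C\sqrt{d\,\hh(x)}\leq d/16+4C^2\hh(x)$, the theorem follows.
\end{proof}

\section{Corollaries}

The base point $c_\infty$ in Theorem \ref{thm:height} can be replaced by any
other point.

\begin{corollary}\label{cor:pairs}
There is a constant $c'=c'(q)>0$ such that, for every prime $\p$ of
sufficiently large degree and any two distinct non-cuspidal points
$x,z\in X_0(\p)(\bar F)$,
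$$
   \hh(x-z)\ \geq\ c'\bigl(\deg\p+H(x)+H(z)\bigr).
$$
\end{corollary}

\begin{proof}
We have $\hh(x-z)=\hh(x)+\hh(z)-2\langle x,z\rangle$. Since $G\geq0$,
(\ref{eq:cross}) gives $\langle x,z\rangle\leq C(1+(H(x)+H(z))/P)$. Now apply
Theorem \ref{thm:height} to $x$ and $z$.
\end{proof}

A {\it torsion packet} on a curve is an equivalence class of geometric points,
two points being equivalent if their difference is torsion in the Jacobian.
Theorem \ref{thm:height} and Corollary \ref{cor:pairs} give at once:

\begin{corollary}\label{cor:packets}
For all but finitely many primes $\p$, the only torsion packet on $X_0(\p)$
with more than one element is $\{c_0,c_\infty\}$.
\end{corollary}

\section{Curves of arbitrary level}

In this section we prove Theorem \ref{thm:torsion}. We need two further known
results. First, $J_0(\n)$ has split toric reduction at $\infty$, so that
\begin{equation}\label{eq:unif}
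   J_0(\n)(\bar F_\infty)\ =\ (\bar F_\infty^\times)^{\dim J_0(\n)}/\Lambda
\end{equation}
compatibly with ${\rm Aut}(\bar F_\infty/F_\infty)$, where the lattice
$\Lambda$ has coordinates in $F_\infty^\times$ \cite{GR}. Second, if a curve of
genus $\geq2$ over $\bar F$ contains infinitely many torsion points of its
Jacobian, then the Jacobian is isogenous to an abelian variety defined over
$\bar\F_q$ (\cite{PR}, \cite{Scanlon}). Toric reduction rules this out, so
$X_0(\n)$ has finitely many torsion points if its genus is $\geq2$.

Fix an embedding $\bar F\subset\bar F_\infty$. By a {\it Frobenius at $\infty$}
we mean an element of ${\rm Aut}(\bar F_\infty/F_\infty)$ inducing the $q$-th
power map on $\bar\F_q$. Part (i) of the next lemma follows Ogg's point count
\cite{Ogg}. Part (ii) plays a short Galois relation against the gonality, a
device familiar from the classical case (see \cite{BR}).

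\begin{lemma}\label{lem:frob}
Let $\fl$ be a prime of $A$ and $k\geq1$.

\sn
(i) The gonality of $X_0(\fl^k)$ over $\bar F$ is at least
$q^{k\deg\fl}/((q+1)(q^2+1))$.

\sn
(ii) If $k$ is large, every torsion point of $X_0(\fl^k)$ is fixed by every
Frobenius at $\infty$.
\end{lemma}

\begin{proof}
(i) Choose $a\in\F_q$ with $T-a\neq\fl$. The curve has good reduction at $T-a$
\cite{Drinfeld74}, and gonality does not increase under good reduction. On the
module $\varphi_T(Y)=aY+Y^{q^2}$, the $q^2$-th power map is $\varphi_{T-a}$, so
it preserves every submodule of $\varphi[\fl^k]$. More than $q^{k\deg\fl}$ of
these are isomorphic to $A/\fl^k$, and their orbits under ${\rm Aut}(\varphi)$
have at most $q+1$ elements. Hence the reduced curve has at least
$q^{k\deg\fl}/(q+1)$ points over $\F_{q^2}$.

Let ${\rm Fr}$ be its $q^2$-Frobenius endomorphism, and let $f$ be a function
of degree $n>0$ on it over $\bar\F_q$. After a M\"obius transformation, $f$ has
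no pole at these points. Then $f-f\circ{\rm Fr}$ vanishes at all of them and
has degree at most $(q^2+1)n$. It is non-zero because $f$ and
$f\circ{\rm Fr}$ have different degrees. This proves (i).

(ii) Let $\sigma$ be a Frobenius at $\infty$. If $t$ represents a torsion class
in (\ref{eq:unif}), a power of $t$ lies in $\Lambda$. So the coordinates of
$\sigma(t)/t$ are roots of unity, and $\sigma$ raises them to the $q$-th power.
Thus $(\sigma-q)(\sigma-1)$ kills all torsion classes, including those of order
divisible by $p$. For a torsion point $y$, the divisor
$\sigma^2y+qy-(q+1)\sigma y$ is therefore principal. If $\sigma y\neq y$, it is
the divisor of a function of degree $q+1$. This contradicts (i) for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:torsion}]
Call $\n$ {\it exceptional} if $X_0(\n)$ has a non-cuspidal torsion point.
Degeneracy maps send cusps to cusps, and hence send non-cuspidal torsion points
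to non-cuspidal torsion points. In particular, every divisor of an exceptional
level is exceptional. By Theorem \ref{thm:height}, only finitely many primes
are exceptional. So if the theorem is false, all powers of some prime $\fl$ are
exceptional.

By Lemma \ref{lem:frob} (i), we can fix $k_0$ such that $X_0(\fl^{k_0})$ has
genus $\geq2$. Let $(\varphi,Q)$ be a non-cuspidal torsion point of level
$\fl^{k+k_0}$, where $Q$ is the kernel of the isogeny. Put
$\varphi'=\varphi/Q[\fl^k]$. Then $(\varphi,Q[\fl^{k_0}])$ and
$(\varphi',Q/Q[\fl^k])$ are torsion points of $X_0(\fl^{k_0})$. Hence
$j(\varphi)$ and $j(\varphi')$ lie in a finite set independent of $k$. We thus
obtain fixed modules $\varphi,\varphi'$ over $\bar F$ and, for infinitely many
$k$, an isogeny $f_k:\varphi\to\varphi'$ with kernel $A/\fl^k$ which defines a
torsion point of $X_0(\fl^k)$.

Put $K={\rm End}(\varphi)\otimes_AF$, embedded in $\bar F$ by $\partial$. It is
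either $F$ or a quadratic extension in which $\infty$ does not split. The free
$A$-module $\mathcal{M}={\rm Hom}(\varphi,\varphi')$ spans a line over $K$.
Each $f_k$ is a primitive element of $\mathcal{M}$, since its kernel is cyclic.

We claim that $K/F$ is separable quadratic. Otherwise $K\otimes_FF_\fl$ is a
field, with a valuation extending that of $F_\fl$. The primitive elements of
$\mathcal{M}\otimes_AA_\fl$ form a compact set not containing $0$, so the
ratios $\partial f_k/\partial f_{k'}\in K$ have bounded valuation. But the
determinant of such a ratio on the rational $\fl$-adic Tate module of $\varphi$
has valuation $k-k'$. This proves the claim.

Now $KF_\infty/F_\infty$ is separable quadratic, so some Frobenius $\sigma$ at
$\infty$ acts non-trivially on $K$. By Lemma \ref{lem:frob} (ii), for large $k$
there are isomorphisms $\iota:\varphi^\sigma\to\varphi$ and
$\iota':(\varphi')^\sigma\to\varphi'$ with $\iota'f_k^\sigma=f_k\iota$. There
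are only finitely many pairs $(\iota,\iota')$, so one pair serves for two
indices $k\neq k'$. Then $\partial f_k/\partial f_{k'}$ is fixed by $\sigma$,
and so lies in $F$. Since $f_k$ and $f_{k'}$ are primitive, they differ by a
factor in $\F_q^\times$. Hence $k=k'$, a contradiction.
\end{proof}

\begin{remark}
The curves $X_1(\n)$ and $X(\n)$ cover $X_0(\n)$, and their cusps are the
points lying over cusps. So, outside the same finite set of levels, their
cuspidal torsion packets also consist of the cusps alone.
\end{remark}

\end{document}
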